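\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\norm}[1]{\Vert #1 \Vert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{A short proof of global existence and temporal decay in a
Keller-Segel model coupled to fluid equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chae, Kang and Lee on the
chemotaxis-Navier-Stokes system in $\R^2$ and the chemotaxis-Stokes
system in $\R^3$: if the initial oxygen concentration is small in
$L^\infty$, the classical solution is global, and the cell density and
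the oxygen decay uniformly like $t^{-d/4}$. Both conclusions come from
one monotone integral, with no level set argument, Moser iteration or
maximal regularity. For integrable data the same proof yields the rate
$t^{-d/2}$.
\end{abstract}

\section{Introduction}

This paper concerns the model of Tuval et al.~\cite{T} for bacteria
which swim in a viscous fluid towards the oxygen that they consume:
\begin{equation}\label{KS}
\left\{
\begin{array}{l}
\pa_t n+u\cdot\na n-\Delta n=-\na\cdot(\chi(c)n\na c),\\[1mm]
\pa_t c+u\cdot\na c-\Delta c=-k(c)n,\\[1mm]
\pa_t u+\kappa\,u\cdot\na u-\Delta u+\na P=-n\na\phi,\quad \na\cdot u=0,
\end{array}
\right.\qquad x\in\R^d,\ t>0.
\end{equation}
The unknowns are the cell density $n\ge0$, the oxygen concentration
$c\ge0$, the velocity $u$ and the pressure $P$. The sensitivity $\chi$,
the consumption rate $k$ and the potential $\phi$ are given. We take
either $(d,\kappa)=(2,1)$, the planar Navier-Stokes equations, or
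$(d,\kappa)=(3,0)$, the Stokes system. For an integer $m\ge3$ we assume
\begin{equation}\label{A}
\begin{gathered}
\chi,k\in C^m([0,\infty)),\quad k\ge0,\quad k(0)=0,\quad
\na^l\phi\in L^\infty\ \ (1\le l\le m),\\
(n_0,c_0,u_0)\in H^{m-1}\times H^m\times H^m,\quad n_0,c_0\ge0,\quad
\na\cdot u_0=0.
\end{gathered}
\end{equation}
Our aim is a simple proof of the global existence and decay theorem of
Chae, Kang and Lee \cite[Theorem 2]{CKL}, in which
$\norm{c_0}_{L^\infty}$ is the only small quantity. Their blow-up
criteria and their results on non-diffusing oxygen are neither used nor
treated here.

Let us recall the related work. Global solutions near constant states in
$\R^3$ are due to Duan, Lorz and Markowich \cite{DLM}. Winkler \cite{W}
treated large data in bounded convex planar domains under structural
conditions on $\chi$ and $k$. Without fluid, Tao \cite{Tao} bounded $n$
in $L^p$ for small $\norm{c_0}_{L^\infty}$ by means of an integral
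$\int n^p\varphi(c)$. The proof in \cite{CKL} has three parts. The first
is a Serrin type criterion for $n$, derived from a criterion of
\cite{ckl} by entropy estimates and maximal regularity, separately for
each dimension and for several ranges of exponents. The second is Tao's
estimate. The third is a De Giorgi argument for the decay.

Asymptotic profiles of small planar solutions were found later in
\cite{CKL2}. Carrillo, Peng and Xiang \cite{CPX} studied a system with
additional couplings, again through extensibility criteria and entropy
estimates. For integrable data and a small, decaying force they obtained
decay of $n$ in $L^p$ with $p<\infty$. Recently Shi, Wang and Yang
\cite{SWY} proved global existence in $\R^3$ without smallness when
$\chi=1$, $k(c)=c$ and the mass is finite; see also \cite{Planar} for the
plane. The proof in \cite{SWY} rests on an $\varepsilon$-regularity
theory and does not give decay.

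We now state the result. Throughout,
$\chi_1:=\max\{|\chi(\xi)|:0\le\xi\le\norm{c_0}_{L^\infty}\}$.

\begin{theorem}\label{main}
Assume \eqref{A} and $\chi_1\norm{c_0}_{L^\infty}\le 1/\sqrt6$. Then the
classical solution of \eqref{KS} exists for all $t\ge0$, and there is a
constant $C$, independent of $t$, such that
\begin{equation}\label{decay}
\norm{n(t)}_{L^\infty}+\norm{c(t)}_{L^\infty}\le C(1+t)^{-\frac d4}.
\end{equation}
\end{theorem}

\begin{remark}
The smallness condition holds if
$\norm{c_0}_{L^\infty}<\delta:=(1+\sqrt6\max_{[0,1]}|\chi|)^{-1}$, so
Theorem \ref{main} contains \cite[Theorem 2]{CKL}. The conditions
$\chi,\chi',k'\ge0$ imposed there are not needed, and $n_0$ may have
infinite mass.
\end{remark}

The idea is to measure $n$ against a solution $\rho$ of the linear
equation $\pa_t\rho+u\cdot\na\rho=\Delta\rho$. Completing a square shows
that
\begin{equation}\label{functional}
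\int n^p\sigma^{1-p},\qquad
\sigma=\sqrt{\rho\,\big(1-\tfrac p4\chi_1^2c^2\big)},
\end{equation}
is nonincreasing as soon as $p\chi_1^2\norm{c}_{L^\infty}^2\le2$. Thus
$n$ inherits the $L^2$--$L^p$ smoothing of the linear equation, with a
constant independent of $p$ and $u$. Since $c$ decays, we may take
$p=\log t$ for large $t$. For this exponent, passing from $L^p$ to
$L^\infty$ costs only a constant, provided $u$ and $\na c$ grow at most
polynomially. These crude bounds also give global existence.

The ingredients have known sources. For $\rho=1$, \eqref{functional} is a
functional of Tao's type. Its derivative is computed as in the general
relative entropy method \cite{MMP}, and the fact that geometric means of
supersolutions are supersolutions is used systematically in \cite{BB}.
The decay of $c$ was used to gain integrability of $n$ at late times in
\cite{TW}, and the choice of a logarithmic exponent is familiar from
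\cite{Y}. What we add is the weight in \eqref{functional} and its use with
$p=\log t$.

It is asked in \cite[Remark 3]{CKL} whether \eqref{decay} can be improved.
Under \eqref{A} alone the exponent cannot be raised, since $c_0=0$,
$u_0=0$, $\phi=0$ leaves the heat equation, and one may take
$n_0=(1+|x|^2)^{-d/4-\epsilon}$. For integrable data it doubles.

\begin{cor}\label{L1}
If in Theorem \ref{main} also $n_0,c_0\in L^1(\R^d)$, then
\[
\norm{n(t)}_{L^\infty}+\norm{c(t)}_{L^\infty}\le C(1+t)^{-\frac d2}.
\]
\end{cor}

Section 2 contains the monotonicity of \eqref{functional} and the
resulting $L^p$ estimates. Theorem \ref{main} and Corollary \ref{L1} are
proved in Section 3.

\section{Weighted estimates of the cell density}

We begin with the local theory, which is the only result on \eqref{KS}
that we quote. Put
\[
X_j(t):=\norm{n(t)}_{H^{j-1}}^2+\norm{c(t)}_{H^j}^2+\norm{u(t)}_{H^j}^2 .
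\]
By \cite[Theorem 1 and Remark 1]{ckl}, under \eqref{A} there is a unique
classical solution, with $n,c\ge0$, on a maximal interval $[0,T^*)$. The
quantity
\begin{equation}\label{local}
\sup_{0\le t<T}X_m(t)+\int_0^TX_{m+1}(t)\,dt
\end{equation}
is finite for $T<T^*$, and it is infinite for $T=T^*$ if $T^*<\infty$.
(The construction is written for $\kappa=1$; for $\kappa=0$ one omits the
convection term.) Below, $C_d$ denotes constants depending only on $d$.
Constants $C$ may depend on the data and the coefficients, but never on
time or on $T^*$.

Let $\cL:=\pa_t+u\cdot\na-\Delta$. For $0\le s\le t<T^*$, let $S(t,s)f$ be
the value at time $t$ of the solution of $\cL h=0$, $h(s)=f$. Since $u$
is divergence free and bounded in $H^3$ on compact time intervals,
$S(t,s)$ preserves positivity and $H^2$ regularity, and is a contraction
in $L^1$ and in $L^\infty$. The next estimate is classical (see
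\cite{N,CL}); we include Nash's argument.

\begin{lemma}\label{nash}
For $r=1,2$ we have
$\norm{S(t,s)f}_{L^\infty}\le C_d(t-s)^{-\frac d{2r}}\norm{f}_{L^r}$.
\end{lemma}

\begin{proof}
Let $h=S(\cdot,s)f$ with $f\in L^1\cap H^2$ and $\norm{f}_{L^1}=1$. Nash's
inequality
$\norm{h}_{L^2}^{2+4/d}\le C_d\norm{\na h}_{L^2}^2\norm{h}_{L^1}^{4/d}$
gives
\[
\ddt\norm{h}_{L^2}^2=-2\norm{\na h}_{L^2}^2
\le-C_d^{-1}\norm{h}_{L^2}^{2+4/d},
\]
so $\norm{S(t,s)}_{L^1\to L^2}\le C_d(t-s)^{-d/4}$. The adjoint of
$S(t,s)$ is the solution operator for the divergence free drift
$-u(t+s-\cdot)$, and hence obeys the same bound. By duality this is the
case $r=2$. Composing the two bounds over the halves of $[s,t]$ gives
$r=1$.
\end{proof}

Because $\cL c\le0$, we have $0\le c(t)\le S(t,s)c(s)$. Hence
$\norm{c(t)}_{L^\infty}$ is nonincreasing and
\begin{equation}\label{cdecay}
\norm{c(t)}_{L^\infty}\le C(1+t)^{-\frac d4}.
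\end{equation}
The following proposition is the main step.

\begin{proposition}\label{key}
Let $2\le p<\infty$ and $0\le s<t<T^*$, and suppose that
$p\chi_1^2\norm{c(s)}_{L^\infty}^2\le2$. Then
\begin{align}
\norm{n(t)}_{L^p}&\le\sqrt2\,\norm{n(s)}_{L^p},\label{pp}\\
\norm{n(t)}_{L^p}&\le C_d\,(t-s)^{-\frac d4+\frac d{2p}}
\norm{n(s)}_{L^2}.\label{2p}
\end{align}
\end{proposition}

\begin{proof}
Let $\rho=\lambda^2+S(\cdot,s)f$, where the number $\lambda>0$ and the
function $0\le f\in H^2$ will be chosen at the end. On $[s,t]$ set
\[
b=\chi(c)\na c,\qquad g=1-\tfrac p4\chi_1^2c^2,\qquad
\sigma=\sqrt{\rho g},\qquad z=n/\sigma .
\]
The hypothesis gives $\frac12\le g\le1$, and
\[
\cL g=\tfrac p2\chi_1^2\big(|\na c|^2+c\,k(c)n\big)\ge\tfrac p2|b|^2 .
\]
Since $\cL\rho=0$, the chain rule yields
\begin{equation}\label{super}
\frac{\cL\sigma}{\sigma}
=\frac{\cL\rho}{2\rho}+\frac{\cL g}{2g}
+\frac14\Big|\frac{\na\rho}{\rho}-\frac{\na g}{g}\Big|^2
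\ge\frac p4|b|^2 .
\end{equation}
For $\sigma z^p=n^p\sigma^{1-p}$ we have
\[
(\pa_t+u\cdot\na)(\sigma z^p)
=pz^{p-1}\na\cdot(\na n-nb)-(p-1)z^p(\Delta\sigma+\cL\sigma).
\]
We integrate this over $\R^d$. Integration by parts is legitimate, because
$\sigma$ is bounded above and away from zero, while $z$ and
$\sigma-\lambda$ belong to $L^\infty(s,t;H^2)\cap W^{1,\infty}(s,t;L^2)$.
Using $\na\cdot u=0$, then $\na n-z\na\sigma=\sigma\na z$ and
\eqref{super}, we get
\begin{align*}
\ddt\int\sigma z^p
&=-p(p-1)\int z^{p-2}\na z\cdot(\na n-z\na\sigma-nb)
-(p-1)\int z^p\cL\sigma\\
&\le-p(p-1)\int\sigma z^{p-2}
\Big(|\na z|^2-z\,b\cdot\na z+\tfrac14z^2|b|^2\Big)\\
&=-p(p-1)\int\sigma z^{p-2}\big|\na z-\tfrac12zb\big|^2\le0 .
\end{align*}
As $\frac12\le g\le1$, it follows that
\begin{equation}\label{mono}
\int n(t)^p\rho(t)^{\frac{1-p}2}
\le2^{\frac p2}\int n(s)^p\rho(s)^{\frac{1-p}2}.
\end{equation}
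The choice $\lambda=1$, $f=0$ gives \eqref{pp}.

In proving \eqref{2p} we may assume, by \eqref{pp}, that
$N:=\norm{n(s)}_{L^2}>0$. Choose $f=n(s)^2$ and $\lambda=(t-s)^{-d/4}N$.
Then $\rho(s)\ge\max\{n(s)^2,\lambda^2\}$, so the integrand on the right
of \eqref{mono} is at most $n(s)^2/\lambda$. Lemma \ref{nash} with $r=1$
gives $\rho(t)\le K^2\lambda^2$, where $K\ge1$ depends only on $d$.
Therefore
\[
\int n(t)^p\le 2^{\frac p2}(K\lambda)^{p-1}\frac{N^2}{\lambda}
\le(\sqrt2K)^p\lambda^{p-2}N^2 .
\]
Taking the $p$-th root gives \eqref{2p}.
\end{proof}

\section{Proof of Theorem \ref{main}}

The smallness condition allows us to use \eqref{pp} with $s=0$ for every
$p\in[2,12]$. Since $n_0\in H^2\subset L^2\cap L^\infty$,
\begin{equation}\label{n12}
\norm{n(t)}_{L^p}\le C,\qquad 2\le p\le12,\quad 0\le t<T^*.
\end{equation}
We shall use the heat kernel bounds
\begin{equation}\label{heat}
\norm{e^{\tau\Delta}f}_{L^\infty}\le\tau^{-\frac d{2q}}\norm{f}_{L^q},
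\qquad
\norm{\na e^{\tau\Delta}f}_{L^\infty}
\le C_d\,\tau^{-\frac12-\frac d{2q}}\norm{f}_{L^q},
\end{equation}
valid for $1\le q\le\infty$. As $\frac12+\frac d8\le\frac78$, the second
one implies
\begin{equation}\label{duhamel}
\int_{t-\tau}^t\norm{\na e^{(t-s)\Delta}f(s)}_{L^\infty}\,ds
\le C_d\,\tau^{\frac18}\sup_{0\le s\le t}\norm{f(s)}_{L^4},
\qquad 0<\tau\le\min\{1,t\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
\underline{Step 1} (Polynomial bounds).\quad
Test the fluid equation with $u$ and with $-\Delta u$. The convection term
contributes nothing: it is absent for $d=3$, and for $d=2$ it is
orthogonal in $L^2$ to both $u$ and $\Delta u$. By \eqref{n12},
\[
\ddt\norm{u}_{L^2}^2\le C\norm{u}_{L^2},\qquad
\ddt\norm{\na u}_{L^2}^2+\norm{\Delta u}_{L^2}^2\le C .
\]
Sobolev's embedding then gives
\begin{equation}\label{u}
\norm{u(t)}_{L^4}+\norm{u(t)}_{L^6}\le C(1+t),\qquad
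\int_0^t\norm{u}_{L^\infty}^2\,ds\le C(1+t)^3 .
\end{equation}

Next fix $T<T^*$ and $\tau\in(0,1]$, and let
$M=\sup_{[0,T]}\norm{\na c}_{L^\infty}$, which is finite. On $[0,T]$,
\[
\norm{\pa_tc-\Delta c}_{L^4}=\norm{u\cdot\na c+k(c)n}_{L^4}
\le C(1+T)M+C .
\]
For $t\le T$ write Duhamel's formula for $c(t)$, starting at time
$\max\{t-\tau,0\}$. The gradient of the free term is at most
$\norm{\na c_0}_{L^\infty}$ if $t\le\tau$, and at most
$C_d\tau^{-1/2}\norm{c_0}_{L^\infty}$ otherwise. So \eqref{duhamel} gives
\[
M\le C\tau^{-\frac12}+C_1\tau^{\frac18}(1+T)M,
\]
with $C$ and $C_1\ge1$ independent of $\tau$ and $T$. Choosing
$\tau=(2C_1(1+T))^{-8}$ we absorb the last term, and obtain
\begin{equation}\label{gradc}
\norm{\na c(t)}_{L^\infty}\le C(1+t)^4,\qquad 0\le t<T^*.
\end{equation}

Finally, $\pa_tn-\Delta n=-\na\cdot J$ with $J=nu+n\chi(c)\na c$. By
\eqref{n12}, \eqref{u} and \eqref{gradc},
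\[
\norm{J}_{L^4}\le\norm{n}_{L^{12}}\norm{u}_{L^6}
+\chi_1\norm{n}_{L^4}\norm{\na c}_{L^\infty}\le C(1+t)^4 .
\]
Using \eqref{duhamel} again, we find for $0<\tau\le\min\{1,t\}$ that
\begin{equation}\label{ninf}
\norm{n(t)}_{L^\infty}\le\norm{e^{\tau\Delta}n(t-\tau)}_{L^\infty}
+C\tau^{\frac18}(1+t)^4 .
\end{equation}
For $\tau=\min\{1,t\}$ the first term is at most $\norm{n_0}_{L^\infty}$
if $t\le1$, and at most $\norm{n(t-1)}_{L^2}$ if $t>1$. Thus
\begin{equation}\label{npoly}
\norm{n(t)}_{L^\infty}\le C(1+t)^4,\qquad 0\le t<T^*.
\end{equation}

\medskip\noindent
\underline{Step 2} (Global existence).\quad
We use Moser's inequalities \cite[Chapter 13, \S3]{Tay}: for an integer
$j\ge1$, $v,w\in H^j\cap L^\infty$ and $G\in C^j$ with $G(0)=0$,
\begin{gather*}
\norm{vw}_{H^j}\le C\big(\norm{v}_{L^\infty}\norm{w}_{H^j}
+\norm{w}_{L^\infty}\norm{v}_{H^j}\big),\\
\norm{G(v)}_{H^j}\le C(G,\norm{v}_{L^\infty})\norm{v}_{H^j}.
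\end{gather*}
Since $c$ is bounded, the second inequality, applied to $k$ and to the
primitive of $\chi$, bounds $k(c)$ and $\chi(c)\na c$ in $H^{m-1}$ by
$C\norm{c}_{H^m}$. Now apply the energy inequality
\[
\ddt\norm{v}_{H^j}^2+\norm{v}_{H^{j+1}}^2
\le2\norm{v}_{H^j}^2+\norm{\pa_tv-\Delta v}_{H^{j-1}}^2,
\]
where $\norm{v}_{H^j}=\norm{(1-\Delta)^{j/2}v}_{L^2}$, to $n$ with $j=m-1$
and to $c,u$ with $j=m$. The Leray projection removes the pressure, and
the product inequality gives
\begin{align*}
X_m'+X_{m+1}
&\le2X_m+\norm{J}_{H^{m-1}}^2+\norm{u\cdot\na c+k(c)n}_{H^{m-1}}^2\\
&\qquad+\norm{\kappa\na\cdot(u\otimes u)+n\na\phi}_{H^{m-1}}^2\\
&\le C\big(1+\norm{n}_{L^\infty}^2+\norm{\na c}_{L^\infty}^2
+\norm{u}_{L^\infty}^2\big)X_m .
\end{align*}
If $T^*$ were finite, the last bracket would be integrable on $(0,T^*)$ by
\eqref{u}, \eqref{gradc} and \eqref{npoly}. Gronwall's inequality would
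then make \eqref{local} finite for $T=T^*$. Hence $T^*=\infty$.

\medskip\noindent
\underline{Step 3} (Temporal decay).\quad
By \eqref{cdecay} there is $t_0\ge e^2$ such that
$(\log t)\,\chi_1^2\norm{c(t/2)}_{L^\infty}^2\le2$ for all $t\ge t_0$.
For such $t$ take
\[
p=\log t,\qquad \tau=t^{-48}.
\]
Proposition \ref{key} applies with this $p$ on the interval
$[t/2,t-\tau]$, whose length is at least $t/4$. By \eqref{heat} and
\eqref{2p},
\[
\norm{e^{\tau\Delta}n(t-\tau)}_{L^\infty}
\le t^{\frac{24d}p}\norm{n(t-\tau)}_{L^p}
\le C_d\,t^{\frac{24d}p+\frac d{2p}}\,t^{-\frac d4}\norm{n(t/2)}_{L^2}.
\]
But $t^{1/p}=e$ and $\tau^{1/8}=t^{-6}$, so \eqref{ninf} becomes
\begin{equation}\label{final}
\norm{n(t)}_{L^\infty}\le C_d\,t^{-\frac d4}\norm{n(t/2)}_{L^2}+Ct^{-2},
\qquad t\ge t_0 .
\end{equation}
In view of \eqref{n12}, this is the required bound on $n$ for $t\ge t_0$,
and \eqref{npoly} covers $t\le t_0$. The bound on $c$ is \eqref{cdecay}.
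\end{proof}

\begin{proof}[Proof of Corollary \ref{L1}]
For $c$, use $c(t)\le S(t,0)c_0$ and Lemma \ref{nash} with $r=1$. For $n$
we use a standard extrapolation argument (cf.\ \cite{Co}). The flux $J$ is
bounded in $L^1$ on bounded time intervals, so Duhamel's formula and
$n\ge0$ give $\norm{n(t)}_{L^1}=\norm{n_0}_{L^1}$. By H\"older's
inequality and \eqref{2p} with $p=4$, $s=t/2$,
\[
\norm{n(t)}_{L^2}\le\norm{n_0}_{L^1}^{\frac13}\norm{n(t)}_{L^4}^{\frac23}
\le C\big(t^{-\frac d8}\norm{n(t/2)}_{L^2}\big)^{\frac23}.
\]
Hence the finite number $B=\sup_{0<t\le T}t^{d/4}\norm{n(t)}_{L^2}$
satisfies $B\le CB^{2/3}$, with $C$ independent of $T$. Thus
$\norm{n(t)}_{L^2}\le Ct^{-d/4}$, and the claim follows from
\eqref{final}.
\end{proof}

\begin{remark}
The constant in \eqref{decay} depends only on $d$, $\chi_1$,
$\max_{[0,\norm{c_0}_{L^\infty}]}k$, $\norm{\na\phi}_{L^\infty}$,
$\norm{n_0}_{L^2\cap L^\infty}$, $\norm{c_0}_{L^2\cap W^{1,\infty}}$ and
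$\norm{u_0}_{H^1}$. The level set argument in the arXiv version of
\cite{CKL} involves no bound on $u$. However, its inequality (3.8) has the
dissipation $\int_{\R^d}|\na c|^2$, whereas testing the oxygen equation
with $(c-K)_+$ produces only $\int_{\{c>K\}}|\na c|^2$. The proof above
does not depend on that step.
\end{remark}

\end{document}
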